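\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\la{{\lambda}}
\def\al{{\alpha}}
\def\be{{\beta}}
\def\ga{{\gamma}}
\def\ka{{\kappa}}
\def\CC{{\mathbb C}}
\def\SS{{\mathbb S}}
\def\st{{\tilde s}}
\def\cN{{\mathcal N}}
\def\cF{{\mathcal F}}
\def\into{\hookrightarrow}
\DeclareMathOperator{\Sym}{Sym}

\title[The restriction problem up to a constant]{The restriction problem up to a constant stretching factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coefficients $r_{\la,\mu}$ of a Schur function in the irreducible character basis describe the restriction of a $GL_n$-module to the symmetric group. We prove that there is an absolute constant $N$ such that $r_{\la,\mu}\le t_{\la,\mu}\le r_{N\la,\mu}$ for all partitions $\la$ and $\mu$, where $t_{\la,\mu}$ counts multiset tableaux with no lattice condition. Up to the same constant, these tableaux decide which Specht modules occur in the restriction whenever $n\ge 7\ell(\la)$. In this range we deduce that, if $\la$ has no part equal to $1$, $3$ or $5$ and the module has dimension at least a fixed power of $n!$, then it contains every Specht module.
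\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{OZ}, Orellana and Zabrocki defined symmetric functions $\st_\mu$ whose values at the eigenvalues of permutation matrices are the irreducible characters of the symmetric groups. In the expansion
$$s_\la=\sum_\mu r_{\la,\mu}\,\st_\mu,$$
the coefficient $r_{\la,\mu}$ is the multiplicity, for large $n$, of the Specht module $\SS^{(n-|\mu|,\mu)}$ in the irreducible $GL_n$-module $W_\la$. The {\it restriction problem} asks for a combinatorial description of these numbers, and in particular for a way to tell when they are zero. Littlewood \cite{Lit} expressed them as plethysm coefficients, and Assaf and Speyer \cite{AS} determined the signs in the inverse expansion.

Positive answers are known for special shapes. These include hooks \cite{Nar}, partitions with at most three columns \cite{Lee2}, and several families for the trivial and sign modules \cite{NPPS,NPPS2}. For the related plethysm and Kronecker coefficients there are recent rules when one partition has two rows \cite{PPS,LP}. Heaton, Sriwongsa and Willenbring \cite{HSW} showed that each Specht module occurs in some member of a given family of two-row modules, and Lee \cite{Lee} determined which Specht modules occur in some $W_\la$ with at most $k$ columns. A simple exact criterion for all shapes should perhaps not be expected, since deciding the positivity of plethysm coefficients is NP-hard \cite{FI}.

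In contrast, products of complete and elementary symmetric functions are well understood. Their $\st$-expansions are given by multiset tableaux. This was shown for $h_\la$ in \cite{OZ}, for $e_\la$ in \cite{OZH}, and for mixed products in \cite{OZM}. It was proposed in \cite{OZH} that $r_{\la,\mu}$ should count those multiset tableaux which satisfy some analogue of the lattice condition. No such condition is known.

Our aim is to show that, for every shape, omitting the lattice condition has a bounded cost. Cut $\la$ into the rows that meet its Durfee square and the columns below them, and let $t_{\la,\mu}$ be the coefficient of $\st_\mu$ in the corresponding product of complete and elementary symmetric functions. Our main result is that there is an absolute constant $N$ such that
\begin{equation}\label{eq:intro}
r_{\la,\mu}\ \le\ t_{\la,\mu}\ \le\ r_{N\la,\mu}\qquad\text{for all partitions $\la$ and $\mu$},
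\end{equation}
where $N\la=(N\la_1,N\la_2,\ldots)$. The constant does not depend on the sizes or on the numbers of rows of $\la$ and $\mu$. More generally, if $\la$ has no part equal to $1$, $3$ or $5$, then
$$t_{\lfloor\la/N\rfloor,\mu}\ \le\ r_{\la,\mu}\ \le\ t_{\la,\mu},$$
where each part is divided by $N$ and rounded down. None of the three excluded parts can be allowed. These bounds fall short of an exact rule, and the constant that we obtain is very large. To our knowledge, however, they are the first combinatorial bounds that match up to a constant stretch for all shapes, even if one only asks whether the coefficient is zero.

The statement about vanishing holds far outside the stable range, for all $n\ge7\ell(\la)$ and all Specht modules. We give two applications in this range. The first locates the width at which a given Specht module starts to occur in the modules indexed by rectangles with $k$ rows. The second says that, under the same condition on the parts, $W_\la$ contains every Specht module once $\dim W_\la\ge(n!)^C$ for an absolute constant $C$. No exponent below $1/2$ could suffice.

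The proof rewrites the entries of a tableau by a code whose words are spread evenly over the letters. An estimate on matrix coefficients then shows that no information is lost by projecting onto the constituents that fit in a small rectangle. We pass from these constituents to $W_\la$ through the orthogonal group. The use of estimates to locate isotypic components comes from the work of Keyl and Werner \cite{KW} and of Christandl and Mitchison \cite{CM}, and our codes are in the spirit of quantum error detection \cite{KL}. Multiplying highest weight vectors of rectangular weight is a standard method for proving positivity; see \cite{BCI,BIP}.

\section{Notation and Preliminaries}

We write $\la'$ for the conjugate of a partition $\la$ and $\ell(\la)$ for its length. Its \emph{Durfee size} is the largest $d$ such that $\la_d\ge d$, and is $0$ for the empty partition. Sums and multiples of partitions are taken part by part, and $\ka\subseteq\la$ means that $\ka_i\le\la_i$ for all $i$. For a sequence $b$, we let $|b|$ be its sum and $b^{(c)}$ the sequence in which each term of $b$ is repeated $c$ times. A partition is \emph{even} if all of its parts are even, and \emph{admissible} if it has no part equal to $1$, $3$ or $5$. The symbol $[P]$ is $1$ if the statement $P$ is true and $0$ otherwise.

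\subsection{Symmetric functions and $GL_n$-modules}

Our notation for symmetric functions follows \cite{Mac}. Throughout, $V=\CC^n$ and $W_\la=W_\la(V)$ is the irreducible polynomial $GL_n$-module with character $s_\la$. We write $X\into Y$ if there is an injective homomorphism of \emph{$S_n$-modules} from $X$ to $Y$.

We need two standard facts about Littlewood--Richardson coefficients (see \cite{Ful}).
\begin{itemize}
\item[(LR1)] If $v$ and $v'$ are rearrangements of $\be$ and $\ga$, padded with zeros, and $\ka$ is a rearrangement of $v+v'$, then $c^\ka_{\be\ga}>0$.
\item[(LR2)] If $c^\ka_{\be\ga}>0$, then $\ka_{i+j-1}\le\be_i+\ga_j$ for all $i$ and $j$. The same holds for the conjugates.
\end{itemize}
We also use the Cauchy decompositions of $GL_k\times GL_n$-modules,
\begin{align}
\Sym(\CC^k)^{\otimes n}&=\Sym(\CC^k\otimes V)=\Sym(V)^{\otimes k}=\bigoplus_\ka W_\ka(\CC^k)\otimes W_\ka,\label{eq:cauchy1}\\
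\Lambda(\CC^k)^{\otimes n}&=\Lambda(\CC^k\otimes V)=\Lambda(V)^{\otimes k}=\bigoplus_\ka W_{\ka'}(\CC^k)\otimes W_\ka.\label{eq:cauchy2}
\end{align}
We call the $n$ tensor factors on the left \emph{sites}. The group $S_n$ permutes the sites, with the usual signs in \eqref{eq:cauchy2}. Hence applying one linear map at every site is $S_n$-equivariant, provided in the exterior case that the map preserves the parity of the degree.

\subsection{Multiset tableaux}\label{sec:tableaux}

Consider unbarred letters $1,\ldots,h$ and barred letters $\bar1,\ldots,\bar k$. An \emph{entry} is a multiset of letters in which no barred letter is repeated. It is even or odd according to its number of barred letters. The empty entry is called a \emph{blank}. Fix a total order on the entries in which the blank is smallest.

\begin{definition}
A \emph{multiset tableau} of shape $\nu$ is a filling of the diagram of $\nu$ with entries, weakly increasing along rows and columns, such that no even entry is repeated in a column and no odd entry is repeated in a row. It has \emph{content} $(a|b)$ if in total the letter $i$ occurs $a_i$ times and the letter $\bar j$ occurs $b_j$ times.
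\end{definition}

\begin{prop}[\cite{OZ,OZH,OZM}]\label{prop:tableaux}
For $\nu\vdash n$, the multiplicity of $\SS^\nu$ in $\bigotimes_i\Sym^{a_i}V\otimes\bigotimes_j\Lambda^{b_j}V$ is the number of multiset tableaux of shape $\nu$ and content $(a|b)$.
\end{prop}

Indeed, this module has a basis indexed by $n$-tuples of entries, which $S_n$ permutes up to sign. The span of an orbit has Frobenius image equal to a product with a factor $h_m$ for each even entry occurring $m$ times and a factor $e_m$ for each odd entry occurring $m$ times. The Pieri rules then give the result. In particular, the number of tableaux does not depend on the chosen order.

Fix $\mu$ and the content, and let $\nu=(n-|\mu|,\mu)$ with $n$ large. Then the first $\mu_1$ cells of the first row are blank. A tableau therefore amounts to a tableau of shape $\mu$ without blanks, together with a multiset of nonblank entries for the first row in which no odd entry is repeated. Their number is independent of $n$.

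\begin{definition}
Let $\la$ have Durfee size $d$. A multiset tableau has \emph{type} $\la$ if its content is $(\la_1,\ldots,\la_d\,|\,\la'_1-d,\ldots,\la'_d-d)$. We let $t_{\la,\mu}$ be the number of multiset tableaux of type $\la$ and shape $(n-|\mu|,\mu)$, for large $n$.
\end{definition}

By the Pieri rules,
\begin{equation}\label{eq:upper}
W_\la\subseteq\bigotimes_{i\le d}\Sym^{\la_i}V\otimes\bigotimes_{j\le \la_{d+1}}\Lambda^{\la'_j-d}V
\end{equation}
for every $d\ge0$. Taking $d$ to be the Durfee size gives $r_{\la,\mu}\le t_{\la,\mu}$.

\begin{example}
Let $\la=(2,2)$ and $\mu=(1,1)$, so that the letters are $1,1,2,2$. The two entries outside the first row form one of the pairs
$$\{1,2\},\ \{1,12\},\ \{1,22\},\ \{1,122\},\ \{2,11\},\ \{2,12\},\ \{2,112\},\ \{11,22\}.$$
The first row can be completed in two ways for the first pair and in one way for each of the others. Thus $t_{\la,\mu}=9$. The same count for the letters $1,1,1,2$ gives $8$, and since $s_{22}=h_{22}-h_{31}$ we have $r_{\la,\mu}=1$. For $\mu=(4)$ we have $t_{\la,\mu}=1$ and $r_{\la,\mu}=0$, so some stretching is needed in \eqref{eq:intro} even for positivity.
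\end{example}

It will be convenient to bound the content instead of fixing it. Set
$$M(a|b)=\bigotimes_i\Sym^{\le a_i}V\otimes\bigotimes_j\Lambda^{\le b_j}V,$$
and for a partition $\al$ of Durfee size $d$ set $M(\al)=M(\al_1,\ldots,\al_d|\al'_1,\ldots,\al'_d)$. We write $[M(a|b):\mu]$ for the multiplicity of $\SS^{(n-|\mu|,\mu)}$ in $M(a|b)$ when $n$ is large. It counts tableaux of content at most $(a|b)$, and so $t_{\al,\mu}\le[M(\al):\mu]$.

\subsection{The orthogonal group}

We have $S_n\subseteq O_n\subseteq GL_n$. For $2\ell(\ga)<n$, let $U_\ga$ be the irreducible $O_n$-module indexed by $\ga$. We use the following classical results; see \cite{KV,Howe,HTW}.
\begin{itemize}
\item[(O1)] (Littlewood's rule.) If $2\ell(\la)<n$, then $W_\la$ is a direct sum of modules $U_\ga$ with $\ga\subseteq\la$, and the multiplicity of $U_\ga$ is $\sum_{\be\text{ even}}c^\la_{\ga\be}$.
\item[(O2)] If $2\ell<n$, then the variety $\cN$ of complex $\ell\times n$ matrices $X$ with $XX^t=0$ is irreducible, and $\CC[\cN]\cong\bigoplus_{\ell(\ga)\le\ell}W_\ga(\CC^\ell)\otimes U_\ga$ as a $GL_\ell\times O_n$-module.
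\end{itemize}

\section{Bounds for the restriction coefficients}

We can now state the main result of this paper.

\begin{theorem}\label{thm:main}
There is an absolute constant $N$ such that the following hold whenever $\la$ is admissible and $N\al\subseteq\la$.
\begin{enumerate}
\item For every partition $\mu$,
$$t_{\al,\mu}\le[M(\al):\mu]\le r_{\la,\mu}\le t_{\la,\mu}.$$
\item Let $n\ge7\ell(\la)$ and $\nu\vdash n$. If $\SS^\nu$ occurs in $M(\al)$, and in particular if there is a multiset tableau of shape $\nu$ and type $\al$, then $\SS^\nu$ occurs in $W_\la$. If $\SS^\nu$ occurs in $W_\la$, then there is a multiset tableau of shape $\nu$ and type $\la$.
\end{enumerate}
\end{theorem}

The last inequality in (1) and the last assertion in (2) follow from Equation \eqref{eq:upper}. In this section we construct the embeddings needed for the other assertions. The counting is left to Section \ref{sec:count}, where the proof is completed.

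\subsection{Embeddings of orthogonal modules}

We first show that any $U_\ga$ which is small enough can be placed inside $W_\la$.

\begin{lemma}\label{lem:seven}
Let $\ell\ge1$ and $n\ge7\ell$. If $\ga$ and $\eta$ are partitions of length at most $\ell$, then $U_\ga\into U_{\ga+7\eta}$.
\end{lemma}

\begin{proof}
By (O2), the $GL_\ell$-highest weight vectors of weight $\ga$ in the domain $\CC[\cN]$ form a copy of $U_\ga$. It suffices to find, for each $j\le\ell$, a nonzero $S_n$-invariant highest weight vector $f_j\in\CC[\cN]$ of weight $(7^j)$. Multiplication by a product of the $f_j$ is then the required map.

We claim that $s_{(7^j)}$ occurs in $\prod_{t=3}^7h_{q_t}[h_t]$ for some $q_3,\ldots,q_7\ge0$. The $SL_7$-module $\Lambda^4\CC^7\cong(\Lambda^3\CC^7)^*$ has a nonzero polynomial invariant of degree $7$, as does its dual \cite{SK}. Taking powers shows that $s_{((4m)^7)}$ occurs in $h_{7m}[e_4]$. Applying $\omega$, we see that $s_{(7^{4m})}$ occurs in $h_{7m}[h_4]$. By dominance, $s_{(7)}$, $s_{(7,7)}$ and $s_{(7,7,7)}$ occur in $h_7$, $h_6h_5h_3$ and $h_7h_6h_5h_3$ respectively. The claim now follows from (LR1).

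Thus there is a nonzero polynomial $I(F_3,\ldots,F_7)$ on $\bigoplus_{t=3}^7\Sym^t\CC^j$, homogeneous of degree $q_t$ in $F_t$, such that $I(gF)=\det(g)^7I(F)$ for $g\in GL_j$. Since $\sum tq_t=7j$, the total degree $q=\sum q_t$ satisfies $3q\le7j\le n$. Let $v_1,\ldots,v_n\in\CC^j$ be the columns of the first $j$ rows of $X$, and define
$$f_j(X)=I\Big(\sum_iv_i^3,\ldots,\sum_iv_i^7\Big).$$
This is an $S_n$-invariant highest weight vector of weight $(7^j)$. It remains to check that it does not vanish on $\cN$.

Set $v_i=0$ for $i>q$, and let $t_1,\ldots,t_q$ be a list in which $t$ occurs $q_t$ times. The component of $f_j$ of degree $t_i$ in each $v_i$ is a positive multiple of the full polarization of $I$ at $v_1^{t_1},\ldots,v_q^{t_q}$. It is nonzero because the $t$-th powers span $\Sym^t\CC^j$. So we may choose $v_1,\ldots,v_q$ at which $f_j\ne0$. Now replace each $v_i$ by the three columns $3v_i$, $4v_i$ and $5\sqrt{-1}\,v_i$, and fill the rest of $X$ with zeros. The resulting matrix lies in $\cN$. Each $F_t$ has been multiplied by $3^t+4^t+(5\sqrt{-1})^t$, which is nonzero because $5^t>3^t+4^t$ for $t\ge3$. Hence $f_j(X)\ne0$.
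\end{proof}

\begin{prop}\label{prop:fill}
If $\la$ is admissible, $n\ge7\ell(\la)$ and $64\ga\subseteq\la$, then $U_\ga\into W_\la$.
\end{prop}

\begin{proof}
We may assume that $\ell=\ell(\la)\ge1$. Divide the parts of $\la$ into blocks. For $s\ge6$, block $s$ consists of the parts in $[2^s,2^{s+1})$, and the last block consists of the parts less than $64$. Let $\rho$ be the sequence obtained by reordering each block so that its odd parts come first, and set $\rho_{\ell+1}=0$. Define
$$\eta_i=\#\{j: i\le j\le\ell,\ \rho_j\not\equiv\rho_{j+1}\ (\mathrm{mod}\ 2)\}.$$
Then $\eta$ is a partition and $\eta_i\equiv\rho_i$ modulo $2$. Let $\delta=8\ga+7\eta$. By Lemma \ref{lem:seven}, applied to $\ga$ and $\ga+\eta$, we have $U_\ga\into U_\delta$.

We check that $\delta_i\le\rho_i$. If $i$ is in the last block, then $\ga_i=0$, so $\delta_i=0$ if $\rho_i$ is even and $\delta_i=7$ if $\rho_i$ is odd. In the second case $\rho_i\ge7$ because $\la$ is admissible. Now let $i$ be in block $s$. The last block contributes at most $1$ to $\eta_i$ and every other block at most $2$, so $7\eta_i\le7(2s-9)\le2^{s-1}$. Also $8\ga_i\le\la_i/8<2^{s-1}$. Hence $\delta_i\le2^s\le\rho_i$.

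Therefore $\rho-\delta$ is a sequence of nonnegative even integers. By (LR1) and (O1), $U_\delta$ occurs in $W_\la$.
\end{proof}

\subsection{Embeddings of symmetric and exterior powers}

Proposition \ref{prop:fill} does not apply directly to $M(\al)$. For instance, $(\Sym^wV)^{\otimes k}$ has a constituent with a single row of length $kw$. The next lemma gives a condition under which such constituents can be discarded.

Let $\cF$ be $\Sym(\CC^K)$ or $\Lambda(\CC^K)$, with the Hermitian inner product in which $\|1\|=1$ and multiplication by the $i$-th variable is adjoint to the derivative $\partial_i$. The unitary group preserves this inner product. For a unit vector $u\in\CC^K$, let $\partial_u=\sum\bar u_i\partial_i$. Given $\theta>0$, let $g_u=1+\theta uu^*\in GL_K$. Choosing an orthonormal basis that starts with $u$, one checks on monomials that
\begin{equation}\label{eq:gu}
\langle F,g_uF\rangle=\sum_{j\ge0}\frac{\theta^j}{j!}\|\partial_u^jF\|^2\qquad(F\in\cF).
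\end{equation}

\begin{lemma}\label{lem:project}
Let $0<\theta\le1$ and $\epsilon>0$. Let $E\subseteq\cF$ be a graded subspace such that $\langle F,g_uF\rangle\le(1+\epsilon t)\|F\|^2$ for all unit vectors $u$ and all $F\in E$ homogeneous of degree $t$. Set $L=3(\epsilon T+K)/\theta$. Then the projection of $\cF^{\otimes n}$ onto the sum of its $GL_K$-isotypic components of highest weight $\ga$ with $\ga_1\le L$ is injective on the part of $E^{\otimes n}$ of total degree at most $T$.
\end{lemma}

\begin{proof}
The operator $g_u$ is positive and preserves the degree at each site. Its compression to $E_{t_1}\otimes\cdots\otimes E_{t_n}$ is the tensor product of its compressions to the $E_{t_i}$, so it has norm at most $\prod(1+\epsilon t_i)$. Thus for $\psi\in E^{\otimes n}$ of degree at most $T$,
\begin{equation}\label{eq:above}
\langle\psi,g_u\psi\rangle\le\exp(\epsilon T)\|\psi\|^2.
\end{equation}

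The average of the operator $g_u$ over the unit sphere commutes with the unitary group. It therefore acts by a scalar $c_\ga$ on $W_\ga(\CC^K)$. If $v$ is a unit highest weight vector and $\Delta_j$ is the $j$-th leading principal minor, then
$$\langle v,g_uv\rangle=\prod_j\Delta_j(g_u)^{\ga_j-\ga_{j+1}}\ge(1+\theta|u_1|^2)^{\ga_1},$$
because $\Delta_j(g_u)=1+\theta(|u_1|^2+\cdots+|u_j|^2)$. The probability that $|u_1|^2\ge1/2$ is $2^{1-K}$, and $\log(1+\theta/2)\ge\theta/3$. So for $\ga_1>L$,
$$c_\ga\ge2^{1-K}\exp(\theta L/3)>\exp(\epsilon T).$$
The isotypic components are orthogonal. Hence a nonzero $\psi$ in the kernel of the projection would violate the average of Equation \eqref{eq:above}.
\end{proof}

The projection in Lemma \ref{lem:project} commutes with $GL_n$, and hence with $S_n$. We apply it first to symmetric powers.

\begin{prop}\label{prop:rows}
For integers $w\ge k\ge1$, let
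$$X_{k,w}=\bigoplus_{\ka_1\le1000w}W_\ka(\CC^k)\otimes W_\ka.$$
Then $\Sym^{\le kw}(\CC^k\otimes V)$ embeds as an $S_n$-module in a direct sum of $4^{k^2}$ copies of $X_{k,w}$.
\end{prop}

\begin{proof}
Set $q=\lceil w/k\rceil\le2w/k$ and $A=32q$. Let $E\subseteq\CC[x_1,\ldots,x_k]$ be the space of polynomials that are invariant under the cyclic shift of the variables and in which all exponents are even and at most $A$.

Let $F\in E$ be homogeneous of degree $t$. Since $\sum_i\|\partial_iF\|^2=t\|F\|^2$, cyclic invariance gives $\|\partial_iF\|^2=\frac tk\|F\|^2$. Each further derivative multiplies the norm by at most $\sqrt A$. Thus for $j\ge1$,
$$|\langle\partial_{i_1}\cdots\partial_{i_j}F,\ \partial_{i_{j+1}}\cdots\partial_{i_{2j}}F\rangle|\le A^{j-1}\frac tk\|F\|^2.$$
Since $F$ is even in each variable, this inner product is zero unless $i_1,\ldots,i_{2j}$ can be matched into equal pairs. There are at most $2^jj!$ matchings, and for each of them the sum of $|u_{i_1}\cdots u_{i_{2j}}|$ over the compatible sequences is $1$. Hence $\|\partial_u^jF\|^2\le2^jj!A^{j-1}\frac tk\|F\|^2$. With $\theta=1/(4A)$, Equation \eqref{eq:gu} gives
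$$\langle F,g_uF\rangle\le\Big(1+\frac t{Ak}\Big)\|F\|^2.$$
We apply Lemma \ref{lem:project} with $T=18kw$, for which $L=12(18w+Ak)\le1000w$. It shows that the part $E'$ of $E^{\otimes n}$ of degree at most $18kw$ embeds in $X_{k,w}$.

It remains to embed $\Sym^{\le kw}(\CC^k\otimes V)$ in $4^{k^2}$ copies of $E'$. The former is the permutation module on $n$-tuples of monomials $x^v$ of total degree at most $kw$. Write each exponent vector as $v=qy+z$ with $0\le z_i<q$, and call $y$ \emph{heavy} if $|y|>k$. The sum of $|y|$ over all sites is at most $k^2$. So the set $H$ of heavy vectors that occur in a tuple has at most $k$ elements, and these can be listed as the nonzero rows of a $k\times k$ matrix with sum at most $k^2$. There are therefore at most $\binom{2k^2}{k^2}\le4^{k^2}$ possible sets $H$. The tuples with a given $H$ span an $S_n$-submodule, and we embed each of these in $E'$.

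Fix $H$. We assign distinct subsets $S(y)\subseteq\{1,\ldots,3k\}$ with $|S(y)|\le|y|$ to the vectors $y$ that can occur. The elements of $H$ receive distinct singletons from $\{2k+1,\ldots,3k\}$. If $y$ is not heavy and $x^y=x_{i_1}\cdots x_{i_m}$ with $i_1\le\cdots\le i_m$, then
$$S(y)=\{i_1,i_2+1,\ldots,i_m+m-1\}\subseteq\{1,\ldots,2k\}.$$
With $S=S(y)$, define $\hat v$ by
$$\hat v_i=q\big([i\in S]+2[k+i\in S]+4[2k+i\in S]\big)+z_i.$$
The map $v\mapsto\hat v$ is injective, $\hat v_i<8q$, and $|\hat v|\le4|v|$. Let $\phi(1)=1$, and for $v\ne0$ let $\phi(x^v)$ be the sum of the $k$ cyclic shifts of $x_1^2x^{4\hat v}$. Then $\phi(x^v)$ lies in $E$ and has degree at most $18|v|$. Each of its monomials has exactly one exponent that is not divisible by $4$, and so determines $v$. Thus $\phi$ is injective, and applying it at every site gives the embedding.
\end{proof}

\begin{example}
Let $k=w=3$ and $x^v=x_1^2x_3$. Then $q=1$, $S=\{1,2,5\}$ and $\hat v=(1,3,0)$, so that
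$$\phi(x_1^2x_3)=x_1^6x_2^{12}+x_2^6x_3^{12}+x_3^6x_1^{12}.$$
\end{example}

Stretching a partition creates more columns but does not make them longer. For exterior powers we therefore spread the code over a larger set of variables.

\begin{prop}\label{prop:columns}
For integers $k\ge1$ and $w\ge240^2k$, let
$$Y_{k,w}=\bigoplus_{\ell(\ka)\le w/8}W_{\ka'}(\CC^{1200k})\otimes W_\ka.$$
Then $\Lambda^{\le kw}(\CC^k\otimes V)\into Y_{k,w}$.
\end{prop}

\begin{proof}
Let $P=240k$, and take $K=5P$ anticommuting variables $\xi_{p,c}$ with $p\in{\mathbb Z}/P$ and $1\le c\le5$. Group them into the blocks $\eta_p=\xi_{p,1}\xi_{p,2}\xi_{p,3}$ and $\zeta_p=\xi_{p,4}\xi_{p,5}$. Define $\phi:\Lambda(\CC^k)\to\Lambda(\CC^K)$ by $\phi(1)=1$ and
$$\phi(\xi_{i_1}\cdots\xi_{i_m})=\sum_{p\in{\mathbb Z}/P}\zeta_p\,\eta_{p+i_1}\cdots\eta_{p+i_m}\qquad(m\ge1).$$
The factor $\zeta_p$ records the shift, so $\phi$ is injective. It sends degree $m\ge1$ to degree $3m+2\le5m$, and so it preserves parity. If $E$ is its image, then $\Lambda^{\le kw}(\CC^k\otimes V)$ embeds in the part of $E^{\otimes n}$ of degree at most $T=5kw$.

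Let $F\in E$ be homogeneous of degree $t$. Every monomial of $\partial_{p,c}F$ has exactly one incomplete block, from which $(p,c)$ can be read. Hence the vectors $\partial_{p,c}F$ are orthogonal. Their squared norms sum to $t\|F\|^2$, and they do not depend on $p$ because $F$ is invariant under the shift. So $\|\partial_uF\|^2\le\frac tP\|F\|^2$. Since $\partial_u^2=0$, Lemma \ref{lem:project} applies with $\theta=1$ and $\epsilon=1/P$. It gives $L=15(w/240+240k)\le w/8$.
\end{proof}

\subsection{Embeddings for a general content}

We combine the last two propositions by grouping together rows, and columns, of comparable length.

\begin{prop}\label{prop:combine}
Let $a_1\ge\cdots\ge a_h\ge h$ and $b_1\ge\cdots\ge b_k\ge\max(240^2k,2h)$, where $k=0$ is allowed. There is a $GL_n$-submodule $Z$ of $M(2000a|b^{(1200)})$ such that $M(a|b)$ embeds as an $S_n$-module in a direct sum of $4^{h^2}$ copies of $Z$, and every constituent $W_\ka$ of $Z$ satisfies
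$$\ka_i\le4000a_i+1200k\quad(i\le h),\qquad\ka_i\le1200\,\#\{j:b_j\ge i\}\quad(i>h).$$
\end{prop}

\begin{proof}
For a positive integer $c$, let $\langle c\rangle$ be the least power of $2$ that is at least $c$, so that $\langle c\rangle<2c$. For a power $w$ of $2$, let $h_w$ and $k_w$ be the numbers of indices with $\langle a_i\rangle=w$ and with $\langle b_j\rangle=w$. Set
$$X=\bigotimes_wX_{h_w,w},\qquad Y=\bigotimes_wY_{k_w,w},\qquad Z=X\otimes Y,$$
omitting the factors with $h_w=0$ or $k_w=0$. The embedding follows from Propositions \ref{prop:rows} and \ref{prop:columns}, since $\sum h_w^2\le h^2$.

No coordinate of a weight of $W_\ga(\CC^K)$ exceeds $\ga_1$. By \eqref{eq:cauchy1} and \eqref{eq:cauchy2}, this gives $X_{k,w}\subseteq(\Sym^{\le1000w}V)^{\otimes k}$ and $Y_{k,w}\subseteq(\Lambda^{\le w/8}V)^{\otimes1200k}$. Hence $Z\subseteq M(2000a|b^{(1200)})$.

Let $W_\be$ be a constituent of $X$. Then $\ell(\be)\le h$. The factors with $w>\langle a_i\rangle$ contribute at most $i-1$ rows in total, so (LR2) gives
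$$\be_i\le\sum_{w\le\langle a_i\rangle}1000w\le4000a_i.$$
In the same way, a constituent $W_\ga$ of $Y$ has $\ga_1\le1200k$ and
\begin{equation}\label{eq:colbound}
\ga'_{1200(j-1)+1}\le\sum_{w\le\langle b_j\rangle}w/8\le b_j/2.
\end{equation}
Suppose that $c^\ka_{\be\ga}>0$. For $i\le h$ we have $\ka_i\le\be_i+\ga_1$, which is the first bound. For $i>h$ we have $\ka_i\le\be_{h+1}+\ga_{i-h}=\ga_{i-h}$. By \eqref{eq:colbound}, this is at most $1200\,\#\{j:b_j/2\ge i-h\}$. Since $b_j/2\ge h$, each $j$ counted here has $b_j\ge i$.
\end{proof}

Proposition \ref{prop:combine} requires the columns to be long. The short columns can be absorbed into the rows.

\begin{lemma}\label{lem:short}
Let $\al$ have Durfee size $d\ge1$, let $R$ be a positive integer, and let $d'$ be the number of $j\le d$ with $\al'_j\ge Rd$. Then for every $n$,
$$M(\al)\into M(15R^2\al_1,\ldots,15R^2\al_d\,|\,\al'_1,\ldots,\al'_{d'}).$$
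\end{lemma}

\begin{proof}
The module $\bigotimes_{d'<j\le d}\Lambda^{\le\al'_j}V$ has a basis indexed by $n$-tuples of subsets of $\{d'+1,\ldots,d\}$. A tuple has $s\le Rd^2$ nonempty subsets. The span of its orbit is induced from a linear character of its stabilizer which is trivial on the group $S_{n-s}$ of the other sites. It therefore embeds in the permutation module on the cosets of $S_{n-s}$. This is the permutation module on the orbit that we obtain by attaching distinct \emph{tags} to the $s$ nonempty subsets. We take the tags from the $Rd^2$ triples $(i,j,r)$ with $1\le i,j\le d$ and $1\le r\le R$. Different orbits give different tagged orbits.

Now tensor with $\bigotimes_{i\le d}\Sym^{\le\al_i}V$. In the resulting permutation module, a site carries a monomial $x^v$, a subset $S$, and a tag $(i,j,r)$ if $S$ is nonempty. Replace these by the single monomial in which $x_l$ has exponent
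$$(4R+4)v_l+[l\in S]+2[l=i]+4r[l=j],$$
where the last two terms are omitted if there is no tag. This replacement is injective. Each tag is used at most once and $d\le\al_l$, so the total exponent of $x_l$ over all sites is at most
$$(4R+4)\al_l+Rd+2Rd+4R^2d\le15R^2\al_l.$$
Tensoring with the first $d'$ exterior factors proves the lemma.
\end{proof}

\section{Counting multiset tableaux}\label{sec:count}

The results above embed $M(\al)$ in a direct sum of many copies of $W_\la$. To obtain a single copy for large $n$, we bound the number of copies, and then show that a further constant stretch multiplies the number of tableaux by at least this bound.

\begin{lemma}\label{lem:length}
For sequences $a$ and $b$ of lengths $h$ and $k$, let
$$D(a|b)=2^{hk}\prod_{i=1}^h\binom{a_i+i}{i}\prod_{j=1}^k\binom{b_j+j}{j}.$$
For large $n$, the $O_n$-module $M(a|b)$ is a direct sum of at most $D(a|b)^2$ irreducible modules.
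\end{lemma}

\begin{proof}
Write $D=D(a|b)$, and let $f=\sum_{v\le a,\,v'\le b}h_ve_{v'}$ be the character of $M(a|b)$. Expand $f$ by the Pieri rules, adding the horizontal strips first. The $i$-th horizontal strip lies in the first $i$ rows, so there are at most $\binom{a_i+i}i$ choices for it. The $j$-th vertical strip is determined by the subset of the first $h$ rows that it meets, together with the numbers of its remaining cells in each of the first $j$ columns. So there are at most $2^h\binom{b_j+j}j$ choices for it. Thus $f$ is a sum of at most $D$ Schur functions.

Let $\Omega=\sum_{\be\text{ even}}s_\be=\sum_mh_m[h_2]$. By (O1), the number we want is the sum of the Schur coefficients of $\Omega^\perp f$, where $\Omega^\perp$ is adjoint to multiplication by $\Omega$. This operator multiplies the series $\sum_{v,v'}x^vy^{v'}h_ve_{v'}$ by
$$\prod_{i'\le i}\frac1{1-x_{i'}x_i}\ \prod_{j'<j}\frac1{1-y_{j'}y_j}\ \prod_{i,j}(1+x_iy_j).$$
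Group the factors in the first two products by their larger index. This shows that at most $D$ terms in the expansion divide $x^ay^b$. Hence $Df-\Omega^\perp f$ is Schur positive, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:surplus}
Let $\al,d,R,d'$ be as in Lemma \ref{lem:short}, and let $p\ge3$ and $B$ be integers with $R\ge4^p$ and $B\ge390R^2$. Set $a=(B\al_1,\ldots,B\al_d)$ and $b=(\al'_1,\ldots,\al'_{d'})^{(2p+1)}$. Then for every partition $\mu$,
$$[M(a|b):\mu]\ \ge\ [M(\al):\mu]\ \prod_{j\le d}\Big(\frac{B\al_j}{84j}\Big)^{3j}\ \prod_{j\le d'}\Big(\frac{\al'_j}{j}\Big)^{2^{p-3}j}.$$
\end{lemma}

\begin{proof}
Call the barred letters $\bar j_0,\bar j_1,\ldots,\bar j_{2p}$ for $j\le d'$. Each of these may be used $\al'_j$ times. Take the tableaux for the module on the right in Lemma \ref{lem:short}, written with the letters $\bar j_0$, and in every entry repeat each unbarred letter $13$ times. We order the old entries so that this replacement is increasing. We obtain at least $[M(\al):\mu]$ distinct tableaux, in which the letter $j$ is used at most $195R^2\al_j\le B\al_j/2$ times.

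As noted in Section \ref{sec:tableaux}, for large $n$ we may put any multiset of additional even entries into the first row. We use two families, both indexed by pairs $(i,j)$ with $j/2<i\le j$. For a given $j$ there are between $j/2$ and $j$ such pairs, and for a given $i$ there are at most $i$.

For $j\le d$ and $1\le s\le6$, the first family has the entry made of $s$ copies of $i$ and $s$ further copies of $j$. We insert it at most $B\al_j/(84j)$ times. Since $1+\cdots+6=21$ and $\al_j/j$ is decreasing, a letter $l$ is used at most $B\al_l/4$ times in the role of $j$ and at most $B\al_l/4$ times in the role of $i$. For each $j$ there are at least $3j$ entries, and for each of them at least $B\al_j/(84j)\ge1$ choices of multiplicity.

For $j\le d'$ and a nonempty set $S\subseteq\{1,\ldots,p\}$, the second family has the entry $\{\bar i_s,\bar j_{p+s}:s\in S\}$. We insert it at most $\al'_j/(2^pj)$ times. Each letter $\bar l_s$ with $s\ge1$ is then used at most $\al'_l$ times. For each $j$ there are at least $2^{p-2}j$ entries. Since $\al'_j/j\ge R\ge4^p$, each of them has at least $(\al'_j/j)^{1/2}$ choices of multiplicity.

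The resulting tableaux have content at most $(a|b)$. The additional entries are distinct, and each of them has a multiplicity not divisible by $13$ or a barred letter with a positive subscript. So the original tableau and the inserted entries can be recovered, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix the constants
$$p=40,\quad R=4^p,\quad G=1200(2p+1),\quad C_0=12000\cdot4^{G+1},\quad B=\max(390R^2,84^3C_0^2),$$
and let $N=64(4000B+G)$. Note that $2^{p-3}\ge2G^2$ and $R\ge240^2(2p+1)\ge G$.

If $\al$ is empty, then $M(\al)$ is the trivial module and the theorem follows from Proposition \ref{prop:fill} with $\ga$ empty. Otherwise let $a$ and $b$ be as in Lemma \ref{lem:surplus}. By Lemma \ref{lem:short}, $M(\al)\into M(a|b)$ for every $n$. The sequence $b$ has at most $(2p+1)d$ terms, each at least $Rd$, so Proposition \ref{prop:combine} applies with $h=d$. Let $Z$ be the module it provides.

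A constituent $W_\ka$ of $Z$ has $\ka_i\le4000B\al_i+Gd$ for $i\le d$, and $\ka_i\le G\al_i$ for $i>d$. Since $d\le\al_i$ for $i\le d$, we get $64\ka\subseteq N\al\subseteq\la$. By (O1) and Proposition \ref{prop:fill}, every irreducible $O_n$-submodule of $Z$ embeds in $W_\la$ as an $S_n$-module when $n\ge7\ell(\la)$. This proves (2).

For (1), take $n$ large and set $D=D(2000a|b^{(1200)})$. The same argument and Lemma \ref{lem:length} give
\begin{equation}\label{eq:copies}
[M(a|b):\mu]\le\big(2^{d^2}D\big)^2\,r_{\la,\mu}.
\end{equation}
We estimate $D$ using $\binom{m+i}i\le(6m/i)^i$ for $m\ge i$, and $d^2\le2(1+\cdots+d)$. Each $\al'_j$ with $j\le d'$ occurs $G$ times in $b^{(1200)}$, in positions at most $Gj\le\al'_j$. Therefore
\begin{align*}
2^{d^2}D&\le2^{(G+1)d^2}\prod_{j\le d}\binom{2000B\al_j+j}{j}\prod_{j\le d'}\binom{\al'_j+Gj}{Gj}^{G}\\
&\le\prod_{j\le d}\Big(\frac{C_0B\al_j}{j}\Big)^{j}\prod_{j\le d'}\Big(\frac{\al'_j}{j}\Big)^{G^2j}.
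\end{align*}
For $j\le d$, the number $y=B\al_j/(84j)$ is at least $(84C_0)^2$, so $(C_0B\al_j/j)^2=(84C_0y)^2\le y^3$. Hence $(2^{d^2}D)^2$ is at most the product that multiplies $[M(\al):\mu]$ in Lemma \ref{lem:surplus}. Comparing that lemma with Equation \eqref{eq:copies}, we conclude that $[M(\al):\mu]\le r_{\la,\mu}$.
\end{proof}

\begin{remark}
None of the parts $1$, $3$, $5$ can be allowed in Theorem \ref{thm:main}, even when $\al$ is empty. Let $c\in\{1,3,5\}$ and $U=\CC^c$. By Equation \eqref{eq:cauchy2}, $\sum_mr_{(c^m),\emptyset}$ is the dimension of the space of $SL(U)$-invariants in
$$\Sym(\Lambda^2U\oplus\Lambda^4U)\otimes\Lambda(U\oplus\Lambda^3U\oplus\Lambda^5U).$$
The second factor is finite dimensional, so this space is a finitely generated module over the invariants of the first factor. For these three values of $c$ the latter are only the constants. Hence $r_{(c^m),\emptyset}=0$ for all large $m$, whereas $t_{\emptyset,\emptyset}=1$.
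\end{remark}

\section{Occurrence of Specht modules in irreducible $GL_n$-modules}

We first record the form of Theorem \ref{thm:main} that holds for all partitions. It contains Equation \eqref{eq:intro}.

\begin{cor}
For all partitions $\la$ and $\mu$ and every integer $m\ge N$,
$$r_{\la,\mu}\le t_{\la,\mu}\le r_{m\la,\mu}\qquad\text{and}\qquad\sum_{\ka\subseteq\la}r_{\ka,\mu}\le r_{m\la,\mu}.$$
\end{cor}

\begin{proof}
The partition $m\la$ is admissible and contains $N\la$. By Equation \eqref{eq:upper}, every $W_\ka$ with $\ka\subseteq\la$ is a constituent of $M(\la)$.
\end{proof}

For rectangles the criterion is a closed formula and the constant is much smaller. List the monomials in $k$ variables by increasing degree, let $0=\delta_1\le\delta_2\le\cdots$ be their degrees, and set
$$\tau_k(\nu)=\sum_i\delta_i\nu_i.$$
In particular $\tau_1(\nu)=\sum(i-1)\nu_i$.

\begin{cor}\label{cor:rectangle}
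Let $n\ge7k$ and $\nu\vdash n$. Then $\SS^\nu$ does not occur in $W_{(m^k)}$ if $m<\tau_k(\nu)/k$, and it does occur if $m\ge64000\max(k,\lceil\tau_k(\nu)/k\rceil)$.
\end{cor}

\begin{proof}
Order the entries by size. A multiset tableau of shape $\nu$ on $k$ unbarred letters uses the fewest letters when row $i$ is filled with the $i$-th entry. So $\tau_k(\nu)$ is the least degree in which $\SS^\nu$ occurs in $\Sym(\CC^k\otimes V)$, which gives the first assertion. For the second, let $w=\max(k,\lceil\tau_k(\nu)/k\rceil)$. By Proposition \ref{prop:rows} and (O1), $\SS^\nu$ occurs in some $U_\ga$ with $\ga\subseteq((1000w)^k)$. Now apply Proposition \ref{prop:fill}.
\end{proof}

\begin{example}
The two bounds in Corollary \ref{cor:rectangle} differ by an absolute factor whenever $\tau_k(\nu)\ge k^2$. The largest value of $\tau_k$ is $\tau_k(1^n)$. For fixed $k$ it has order $n^{1+1/k}$, so this is the order of the least $m$ for which $W_{(m^k)}$ contains every Specht module. At the other extreme, if $k=\lceil\sqrt{2n}\,\rceil$, then $\tau_k(\nu)\le2n\le k^2$ for all $\nu$. For large $n$, the rectangle with $k$ rows of length $64000k$ then gives a module of degree $O(n)$ that contains every Specht module. The sign module alone requires degree at least $n-1$.
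\end{example}

Our last application is a criterion in terms of the dimension. It relies on the following construction of distinct entries.

\begin{lemma}\label{lem:distinct}
Let $n\ge7$. Suppose that each letter $l$ of a finite alphabet may be used $c_l\ge1$ times, where $c_l\le n/2$ if $l$ is barred. If $\prod_l\binom{n+c_l}{n}\ge n^{32n}$, then these letters suffice to form $n$ distinct entries.
\end{lemma}

\begin{proof}
We build the entries at the $n$ sites in \emph{rounds}, using different letters in different rounds. A round has $q\ge2$ colors $0,\ldots,q-1$. We list the sites so that those with the same colors in all earlier rounds are consecutive, and color the list cyclically, starting with $0$. Sites of different colors will receive different multisets. A class of $s$ sites is split into classes of size at most $\lceil s/q\rceil$. So the entries are distinct if the product $\Pi$ of the numbers $q$ is at least $n$.

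A letter with $c_l>n/2$ has a round of its own, with $q=\lfloor2c_l/n\rfloor+1$. A site of color $i$ receives $i$ copies of $l$, which uses at most $n(q-1)/2\le c_l$ copies. For such a letter,
$$\binom{n+c_l}n\le\big(3(1+q/2)\big)^n\le q^{3n}.$$

Take the other letters in decreasing order of $c_l$. If $c$ is the largest remaining value, set $q=\lfloor n/c\rfloor$ and $m=\lceil n/q\rceil\ge c$. Form $q$ bundles of consecutive letters, closing each bundle as soon as its total is at least $m$. These bundles make a round in which a site of color $i$ receives one letter from bundle $i$. The values $c_l$ in the round sum to less than $2mq\le4n$. Continue until the remaining letters cannot complete a round. Their values also sum to less than $4n$.

These letters satisfy $\binom{n+c_l}{n}\le(5n/c_l)^{c_l}$. If a round is followed by one with $q'$ colors, then its letters have $c_l>n/(q'+1)$, and together they contribute at most $(5(q'+1))^{4n}\le(q')^{16n}$ to the product of binomial coefficients. The last round and the remaining letters contribute at most $(5n)^{8n}\le n^{16n}$. Therefore $n^{32n}\le\Pi^{16n}n^{16n}$, and $\Pi\ge n$.
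\end{proof}

\begin{theorem}\label{thm:dimension}
There is an absolute constant $C$ with the following property. If $\la$ is nonempty and admissible, $n\ge7\ell(\la)$ and $\dim W_\la\ge(n!)^C$, then every Specht module of $S_n$ occurs in $W_\la$.
\end{theorem}

\begin{proof}
Let $\al=\lfloor\la/N\rfloor$, let $d$ be its Durfee size, and apply Equation \eqref{eq:upper} with this $d$. We have $\la_i\le2N\al_i$ for $i\le d$, and $\la_{d+1}<N(d+1)$. For $j\ge N$ we have $\la'_j\le\al'_{\lfloor j/N\rfloor}$, and each exterior factor with $j<N$ has dimension at most $2^n$. Hence
$$\dim W_\la\le2^{Nn}\prod_{i\le d}\binom{n+\al_i}{n}^{2N}\binom{n+\al'_i}{n}^{2N}.$$
Take $C=130N$. Since $(n!)^2\ge n^n$, the hypothesis gives $\prod_{i\le d}\binom{n+\al_i}n\binom{n+\al'_i}n\ge n^{32n}$. Also $\al'_i\le\ell(\la)\le n/2$. By Lemma \ref{lem:distinct}, there are $n$ distinct entries with total content at most $(\al_1,\ldots,\al_d|\al'_1,\ldots,\al'_d)$. They can be arranged into a multiset tableau of any shape $\nu\vdash n$. So every $\SS^\nu$ occurs in $M(\al)$, and by Theorem \ref{thm:main} it occurs in $W_\la$.
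\end{proof}

\begin{remark}
A module that contains every Specht module has dimension at least $\sqrt{n!}$, so Theorem \ref{thm:dimension} is optimal apart from the value of $C$. We have not tried to optimize $N$ or $C$. It would be interesting to know the least $N$ for which Equation \eqref{eq:intro} holds.
\end{remark}

\end{document}
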